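\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Scalar Nevanlinna--Pick spaces with hyponormal multipliers]{Scalar Nevanlinna--Pick spaces with hyponormal multipliers: the disk and the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will show that the Hardy space of the disk is the only irreducible reproducing kernel Hilbert space with the scalar three-point Nevanlinna--Pick property whose multiplier algebra is a uniform algebra. In particular, the word ``complete'' can be deleted from the characterizations of the Hardy space due to Hartz and to Kojin. The number three is optimal. Indeed, we will determine all irreducible spaces with the two-point property and hyponormal multipliers. Besides the Hardy space of the disk, they form a two-parameter family of Hardy spaces of annuli, restricted to subsets of a circle.
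\end{abstract}

\maketitle

\section{Introduction}

Pick's theorem decides whether finitely many values on the unit disk $\D$ are taken by a function in the unit ball of $H^\infty(\D)$, by testing one matrix built from the Szeg\H{o} kernel. Sarason \cite{Sar} explained this by viewing $H^\infty(\D)$ as the multiplier algebra of the Hardy space $H^2$. A reproducing kernel Hilbert space (RKHS) whose multipliers obey the same criterion is called a Nevanlinna--Pick space. It is called complete if the criterion also holds for matrix-valued data. The complete spaces were characterized by Agler, McCullough and Quiggin, and Agler and McCarthy \cite{AM} realized the irreducible ones inside the Drury--Arveson space; see \cite{AMp}. The scalar property is strictly weaker \cite{Qui,Ser}, and no such model is available for it.

Three theorems single out $H^2$ among the irreducible complete Nevanlinna--Pick spaces. Hartz \cite{Har15} proved that it is the only one whose multiplication operators are all hyponormal. Kojin \cite{Koj24} reached the same conclusion when the multiplier norm is the supremum norm. He then extended it to multiplier algebras with isometric Gelfand transform, that is, to uniform algebras \cite{Koj25}. All three results rest on the Drury--Arveson model, and they leave two questions:
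\begin{itemize}
\item Is $H^2$ the only irreducible Nevanlinna--Pick space, not assumed to be complete, whose multipliers are hyponormal or form a uniform algebra?
\item If so, for how many interpolation nodes must Pick's criterion be assumed?
\end{itemize}
The hyponormal case of the first question goes back to \cite{Har15}, and to our knowledge it has remained open. We will show that the answers are ``yes'' and ``three''.

\medskip
Let $H_k$ be an RKHS with kernel $k$ on a set $X$ with at least two points. We say that $H_k$ is {\bf of disk type} if $k$ is a rescaling of
\[
\frac{1}{1-j(x)\overline{j(y)}}\qquad(x,y\in X),
\]
where $j$ is a bijection of $X$ onto a set of uniqueness for $H^2$ in $\D$. Such a space is a copy of $H^2$. Our first result is the following (see Theorem \ref{thm:three}).

\begin{theorem}\label{A}
Let $H_k$ be an irreducible RKHS with the scalar three-point Nevanlinna--Pick property. If its multiplier algebra is a uniform algebra, and in particular if all its multiplication operators are hyponormal, then $H_k$ is of disk type.
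\end{theorem}

This fails for two nodes, and the failure can be described completely. Let $\T$ be the unit circle. For $0<r<1<R$ put
\begin{equation}\label{eq:K}
K_{r,R}(z):=\sum_{n\in\Z}\frac{z^n}{r^{2n+1}+R^{2n-1}}\qquad(r^2<|z|<R^2).
\end{equation}
We say that $H_k$ is {\bf of annulus type} if $X$ is infinite and $k$ is a rescaling of $K_{r,R}(j(x)\overline{j(y)})$ for some $r,R$ and some injection $j:X\to\T$. Such a space is a copy of a Hardy space of the annulus $r<|z|<R$. Our second result is the following (see Proposition \ref{prop:annulus} and Theorem \ref{thm:two}).

\begin{theorem}\label{B}
An RKHS is irreducible, has the scalar two-point Nevanlinna--Pick property, and has only hyponormal multiplication operators if and only if it is of disk type or of annulus type. No space is of both types.
\end{theorem}

The same proof shows that two nodes do suffice when the multiplier norm is the supremum norm over $X$. Hence the main theorems of \cite{Koj24} hold under the two-point property alone (Section \ref{sec:last}).

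\medskip
Our starting point is the following idea of Kojin \cite{Koj24}. The two-point extremal multiplier is unique. On the other hand, if the Drury--Arveson model has two coordinates $z_1,z_2$, then the extremal $z_1$ can be replaced by $z_1+\frac12z_2^2$ without increasing the supremum norm. So there is no second coordinate.

In the scalar setting there are no coordinates to work with. For Theorem \ref{A}, we will obtain a substitute for $z_2$ by differentiating the solution of a three-point problem with respect to its third value. The derivative turns out to be complex linear, which is what Kojin's square requires. For Theorem \ref{B}, we will replace the square by high powers of an arbitrary multiplier. This shows that every two-point extremal is unimodular on the Shilov boundary. The resulting algebraic identities force $X$ to lie on a double cover of the disk with two branch points.

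The kernels \eqref{eq:K} belong to the family in Abrahamse's interpolation theorem \cite{Abr}. Fedorov and Vinnikov \cite{FV} showed that, for scalar data on an annulus, finitely many members of this family suffice once the nodes are fixed. The two-point property of \eqref{eq:K} on a circle is a phenomenon of the same kind, and we prove it by classical elliptic function arguments. The main content of Theorem \ref{B} is that there are no other examples.

\section{Scalar Nevanlinna--Pick spaces}

We write $k_x:=k(\cdot,x)$. The space $H_k$ is {\bf irreducible} if $k$ has no zeros and $k_x,k_y$ are linearly independent for $x\ne y$. We denote the multiplier algebra by $\M$, the multiplication operator of $\phi\in\M$ by $M_\phi$, and the operator norm of $M_\phi$ by $\|\phi\|_\M$. A norm without a subscript is that of $H_k$ or of an operator. Recall that $M_\phi^*k_x=\overline{\phi(x)}k_x$, and that $\|\phi\|_\M\le1$ if and only if $(1-\phi(x)\overline{\phi(y)})k(x,y)$ is positive semidefinite.

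We identify each multiplier with its Gelfand transform. We call $\M$ a {\bf uniform algebra} if $\|\phi\|_\M$ is the maximum of $|\phi|$ on the maximal ideal space for every $\phi\in\M$. This holds if every $M_\phi$ is hyponormal, because the norm of a hyponormal operator is its spectral radius.

\begin{definition}
The space $H_k$ has the {\bf $n$-point property} if, for every $S\subset X$ with at most $n$ points and every $v:S\to\C$ such that
\[
\big[(1-v(x)\overline{v(y)})k(x,y)\big]_{x,y\in S}\ge0,
\]
there is a $\phi\in\M$ with $\phi|_S=v$ and $\|\phi\|_\M\le1$.
\end{definition}

A {\bf rescaling} of $k$ is a kernel $\delta(x)\overline{\delta(y)}k(x,y)$, where $\delta$ has no zeros. Rescaling changes neither the $n$-point property nor the multiplication operators, up to unitary equivalence. For any $o\in X$, an irreducible kernel has a rescaling that is {\bf normalized at $o$}, meaning that $k_o=1$.

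The first two lemmas are essentially known. The first is the maximal vector argument of \cite{Sar}, and the uniqueness in the second is \cite[Proposition 3.1]{Har17}.

\begin{lemma}\label{lem:vector}
If $\|\psi\|_\M\le1$, $M_\psi^*g=f$ and $\|f\|=\|g\|$, then $\psi f=g$.
\end{lemma}
\begin{proof}
We have $\|\psi f-g\|^2\le2\|f\|^2-2\re\langle f,M_\psi^*g\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:extremal}
Let $H_k$ be irreducible, normalized at $o$, and have the two-point property. For $x\ne o$ put
\[
a_x:=\Big(1-\frac1{k(x,x)}\Big)^{1/2}\in(0,1),\qquad\phi_x:=\frac1{a_x}\Big(1-\frac1{k_x}\Big).
\]
\begin{enumerate}
\item The function $\phi_x$ is the only contractive multiplier that takes the values $0$ at $o$ and $a_x$ at $x$. In particular, $k_x=(1-a_x\phi_x)^{-1}$ is an invertible element of $\M$.
\item For every $g\in\M$,
\begin{equation}\label{eq:par}
\|gk_x\|^2\le\Big(\max_\pm\|\phi_x\pm g\|_\M^2-1\Big)\|k_x\|^2.
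\end{equation}
\item The kernel
\begin{equation}\label{eq:P}
P(z,y):=\big(1-\phi_x(z)\overline{\phi_x(y)}\big)k(z,y)-1
\end{equation}
is positive semidefinite, and $P(\cdot,o)=P(\cdot,x)=0$. Moreover, $|\phi_x|<1$ on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
All entries of the Pick matrix of the data $o\mapsto0$, $x\mapsto a_x$ equal $1$. So a contractive solution $\psi$ exists. The vector $g_0:=(k_x-1)/a_x$ satisfies $M_\psi^*g_0=k_x$ and $\|g_0\|=\|k_x\|$. Lemma \ref{lem:vector} gives $\psi k_x=g_0$, which proves (1). It also gives $\|\phi_xk_x\|=\|k_x\|$, and then (2) follows from the parallelogram law for $\phi_xk_x\pm gk_x$.

The kernel $P+1$ is positive semidefinite and equals $1$ whenever one variable is $o$ or $x$. Its Schur complement with respect to $o$ is $P$, so $P$ is positive semidefinite. Finally, $P(z,z)\ge0$ implies $|\phi_x(z)|<1$.
\end{proof}

Normalizing at an arbitrary point $x$, we see that for $x\neq y$ the function
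\begin{equation}\label{eq:phixy}
\phi_{x,y}:=\frac1{d_k(x,y)}\Big(1-\frac{k(x,y)k_x}{k(x,x)k_y}\Big),\qquad d_k(x,y):=\Big(1-\frac{|k(x,y)|^2}{k(x,x)k(y,y)}\Big)^{1/2},
\end{equation}
is a contractive multiplier with values $0$ at $x$ and $d_k(x,y)$ at $y$. Thus $\M$ separates the points of $X$, and so the kernel functions are linearly independent. Expanding a square shows that, at any point, $|\phi_{x,y}|=1$ is equivalent to
\begin{equation}\label{eq:I}
\frac{|k_x|^2}{k(x,x)}+\frac{|k_y|^2}{k(y,y)}=2\re\frac{k_y\overline{k_x}}{k(x,y)}.
\end{equation}

\begin{remark}\label{rem:two}
\upshape Conversely, let $H_k$ be irreducible, and suppose that for all $x\ne y$ some contractive multiplier $f$ has $f(x)=0$ and $f(y)=d_k(x,y)$. Then $H_k$ has the two-point property. Indeed, two distinct values with a positive semidefinite Pick matrix lie in $\D$, at pseudohyperbolic distance at most $d_k(x,y)$. They are therefore taken by $\chi\circ f$ for a linear fractional self-map $\chi$ of $\D$, and $\chi\circ f$ is contractive by von Neumann's inequality.
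\end{remark}

If $H_k$ is of disk type, then $f\mapsto f\circ j$ is, after rescaling, a unitary operator from $H^2$ onto $H_k$. It identifies $\M$ with $H^\infty(\D)$, so all multiplication operators are subnormal. We will recognize these spaces by the next lemma, whose argument is taken from \cite{Koj24}.

\begin{lemma}\label{lem:disk}
In the situation of Lemma \ref{lem:extremal}, suppose that $\M$ is a uniform algebra and $P=0$. Then $H_k$ is of disk type.
\end{lemma}
\begin{proof}
With $j:=\phi_x$ we have $k(z,y)=(1-j(z)\overline{j(y)})^{-1}$, and $j$ is injective by irreducibility. Suppose that $j(X)$ is not a set of uniqueness. Then there is a Blaschke product $\Theta$ whose zero set is $j(X)\setminus\{0\}$. The multiplier $(\Theta\circ j)/\Theta(0)$ is the indicator function of $\{o\}$. Being an idempotent in a uniform algebra, it has norm one. However, its Pick matrix on $\{o,x\}$ has determinant $-1$, a contradiction.
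\end{proof}

\section{The three-point property and the Hardy space}

Throughout this section, $H_k$ is irreducible, is normalized at $o$, and has the two-point property. We fix $x\ne o$ and define $P$ by \eqref{eq:P}. We first put Kojin's perturbation into a form that does not mention coordinates.

\begin{lemma}\label{lem:square}
Suppose that $\M$ is a uniform algebra. If $w\in\M$ satisfies $\|\phi_x+tw\|_\M\le1+O(|t|^2)$ as $t\to0$ in $\C$, then $w=0$.
\end{lemma}
\begin{proof}
At each point of the maximal ideal space we may choose the argument of $t$ freely. Hence there are $C,s_0>0$ such that
\[
|\phi_x|+s|w|\le1+Cs^2\qquad(0\le s\le s_0)
\]
at every point. Enlarge $C$ so that $\|w\|_\M\le2Cs_0$, and take $s=|w|/(2C)$. This gives $|\phi_x|+|w|^2/(4C)\le1$, so $\|\phi_x\pm w^2/(4C)\|_\M\le1$. By \eqref{eq:par}, $w^2k_x=0$.
\end{proof}

The next lemma produces such a $w$. It makes no assumption on the norm of $\M$.

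\begin{lemma}\label{lem:variation}
Suppose that $H_k$ has the three-point property and that $P(y,y)>0$. Then there is a $w\in\M$ with $w(y)=1$ and $\|\phi_x+tw\|_\M\le1+O(|t|^2)$ as $t\to0$ in $\C$.
\end{lemma}
\begin{proof}
Note that $y\ne o,x$. Let $L$ be the span of $k_o,k_x,k_y$, and define operators on $L$ by
\[
T:=M_{\phi_x}^*|_L,\qquad Qk_o=Qk_x=0,\quad Qk_y=k_y,\qquad T_t:=T+\bar tQ.
\]
Put $\sigma_t:=\|T_t\|$. The operator $T_t$ corresponds to the data
\[
o\mapsto0,\qquad x\mapsto a_x,\qquad y\mapsto\phi_x(y)+t,
\]
and these data divided by $\sigma_t$ have a positive semidefinite Pick matrix. So the three-point property gives a $\psi_t\in\M$ that takes these values and satisfies $\|\psi_t\|_\M\le\sigma_t$. We have $M_{\psi_t}^*|_L=T_t$.

In the basis $k_o,k_x,k_y$, the form of $I-T^*T$ has all entries equal to $1$, except for the last diagonal entry $1+P(y,y)$. It is therefore positive semidefinite of rank two. Thus $1$ is the largest eigenvalue of $T^*T$, and it is simple, with eigenvector $g_0:=(k_x-1)/a_x$. Since $Qg_0=0$ and $Tg_0=k_x$, we have
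\begin{equation}\label{eq:linear}
T_tg_0=k_x,\qquad T_t^*T_tg_0=g_0+tQ^*k_x,\qquad Q^*k_x\perp g_0.
\end{equation}
Observe that $\bar t$ does not occur on the right-hand sides.

A simple eigenvalue and its eigenvector depend smoothly on the operator. So for small $t$ we have $\sigma_t=1+O(|t|)$, and the eigenvalue $\sigma_t^2$ of $T_t^*T_t$ has an eigenvector $g_t=g_0+v_t$ with $v_t\perp g_0$ and $v_t=O(|t|)$. By \eqref{eq:linear}, the eigenvalue equation reads
\[
(\sigma_t^2-1)g_0+(I-T^*T)v_t=tQ^*k_x+O(|t|^2).
\]
The operator $I-T^*T$ is invertible on $L\ominus\C g_0$. Separating the components along and orthogonal to $g_0$, we get
\[
\sigma_t=1+O(|t|^2),\qquad g_t=g_0+tg_1+O(|t|^2)
\]
for a fixed $g_1\in L$. Consequently,
\[
f_t:=T_tg_t=k_x+tTg_1+O(|t|^2).
\]

Lemma \ref{lem:vector}, applied to $\psi_t/\sigma_t$, $g_t$ and $f_t/\sigma_t$, gives $\psi_tf_t=\sigma_t^2g_t$ on all of $X$. Since $L$ is a finite-dimensional subspace of $\M$, the expansions above also hold in the multiplier norm. Since $k_x$ is invertible in $\M$, so is $f_t$ for small $t$, and
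\[
\psi_t=\phi_x+tw+O(|t|^2)\quad\text{in }\M,\qquad w:=\frac{g_1-\phi_x\cdot(Tg_1)}{k_x}.
\]
Evaluation at $y$ gives $w(y)=1$. The bound $\|\psi_t\|_\M\le\sigma_t$ gives the required estimate.
\end{proof}

We can now answer the first question.

\begin{theorem}\label{thm:three}
For an irreducible RKHS $H_k$ with the three-point property, the following are equivalent:
\begin{enumerate}
\item $\M$ is a uniform algebra.
\item Every multiplication operator is hyponormal.
\item $H_k$ is of disk type.
\end{enumerate}
\end{theorem}
\begin{proof}
We have already seen (3)$\Rightarrow$(2)$\Rightarrow$(1). Assume (1). Lemmas \ref{lem:square} and \ref{lem:variation} show that $P(y,y)=0$ for every $y$. As $P$ is positive semidefinite, $P=0$, and Lemma \ref{lem:disk} gives (3).
\end{proof}

\section{Two-point Nevanlinna--Pick spaces on an annulus}

Fix $0<r<1<R$, and put $\A:=\{r<|z|<R\}$, $K:=K_{r,R}$ and $q:=R^2/r^2$. Let $H^2_{r,R}$ be the Hardy space of $\A$ with the norm
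\[
\|f\|^2=r\int_0^{2\pi}|f(re^{i\theta})|^2\frac{d\theta}{2\pi}+\frac1R\int_0^{2\pi}|f(Re^{i\theta})|^2\frac{d\theta}{2\pi}.
\]
Its kernel is $K(z\overline w)$. Its multiplier algebra is $H^\infty(\A)$ isometrically, and its multiplication operators are subnormal. We need the classical product formula for $K$.

\begin{lemma}\label{lem:theta}
The function $K$ extends meromorphically to $\C\setminus\{0\}$ and satisfies $K(qz)=-rR\,K(z)$. Its poles are the points of $R^2q^\Z$, and its zeros are the points of $z_0q^\Z$, where $z_0:=-r/R$. All of them are simple.
\end{lemma}
\begin{proof}
The function $\theta(z):=\prod_{i\ge0}(1-q^{-i}z)(1-q^{-i-1}z^{-1})$ has simple zeros exactly at $q^\Z$, and $\theta(qz)=-qz\,\theta(z)$. Hence $G(z):=\theta(z/z_0)/\theta(z/r^2)$ has all the stated properties.

Let $c_n$ be the Laurent coefficients of $G$ in $r^2<|z|<R^2$. Its coefficients in $R^2<|z|<qR^2$ are then $-rRq^{-n}c_n$. If $\gamma\ne0$ is the residue of $G$ at $R^2$, the residue theorem gives
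\[
-(1+rRq^{-n})c_n=\gamma R^{-2n-2}.
\]
Thus $G=-\gamma R^{-3}K$.
\end{proof}

\begin{prop}\label{prop:annulus}
Let $X\subset\T$ be infinite, and let $k(x,y):=K(x\overline y)$ on $X$.
\begin{enumerate}
\item $H_k$ is irreducible, and restriction to $X$ is a unitary operator from $H^2_{r,R}$ onto $H_k$. It identifies $\M$ with $H^\infty(\A)$.
\item Each $\phi_{x,y}$ extends holomorphically to a neighborhood of $\overline\A$ and is unimodular on $\partial\A$. Hence $H_k$ has the two-point property.
\item $H_k$ is not of disk type. Hence it does not have the three-point property.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{lem:theta}, for $x\in\T$ the function $k_x(z)=K(z/x)$ is holomorphic and has no zeros near $\overline\A$. The kernel functions are pairwise independent because $1,z\in H^2_{r,R}$. The rest follows since $X$ has an accumulation point in $\A$.

(2) By the maximum principle and Remark \ref{rem:two}, it suffices to prove \eqref{eq:I} on $\partial\A$ for distinct $x,y\in\T$. By continuity we may assume that $x\ne-y$. We have
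\[
\overline{k_x(z)}=K(R^2x/z)\quad(|z|=R),\qquad\overline{k_x(z)}=-\frac1{rR}K(R^2x/z)\quad(|z|=r).
\]
So on both circles \eqref{eq:I} is equivalent to the vanishing of
\begin{align*}
\Omega(z):={}&K(R^2x/z)\left[\frac{K(z/y)}{K(x/y)}-\frac{K(z/x)}{K(1)}\right]\\
&+K(R^2y/z)\left[\frac{K(z/x)}{K(y/x)}-\frac{K(z/y)}{K(1)}\right].
\end{align*}

This function satisfies $\Omega(qz)=\Omega(z)$. Modulo $q^\Z$ it has at most simple poles, at the four distinct points $x,y,R^2x,R^2y$. The first bracket vanishes at $x$, and the second vanishes at $y$. The total coefficient of $K(z/y)$ vanishes at $R^2y$, and that of $K(z/x)$ vanishes at $R^2x$. So $\Omega$ has no poles and is constant. Since $K(z_0)=0$, its value is
\[
\Omega(z_0y)=K(z_0y/x)\,\frac{J(1)-J(y/x)}{K(y/x)K(1)},\qquad J(t):=K(t)\,K\Big(\frac{R^2}{z_0t}\Big).
\]
Now $J(qt)=J(t)$. Because $1/z_0=qz_0$, each pole of either factor of $J$ is a zero of the other factor. Hence $J$ is constant and $\Omega=0$.

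(3) Every invertible element of $H^\infty(\D)$ has a square root, whereas $z$ has none in $H^\infty(\A)$. The last assertion follows from Theorem \ref{thm:three}.
\end{proof}

\section{Characterization of two-point spaces with hyponormal multipliers}

In this section $H_k$ is irreducible and has the two-point property. For $\phi\in\M$ put
\[
\varrho(\phi):=\limsup_{n\to\infty}\|\phi^nk_x\|^{1/n}.
\]
This number is unaffected by rescaling. It does not depend on $x$, since each $k_x/k_y$ is a multiplier. It is at most the spectral radius of $\phi$. We will work with the condition
\begin{equation}\label{eq:H}
\|\phi\|_\M=\varrho(\phi)\qquad(\phi\in\M),
\end{equation}
which therefore implies that $\M$ is a uniform algebra.

\begin{lemma}\label{lem:H}
Condition \eqref{eq:H} holds if every multiplication operator is hyponormal. It also holds if $\|\phi\|_\M=\sup_X|\phi|$ for every $\phi\in\M$.
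\end{lemma}
\begin{proof}
Normalize $k$ at $o$. A hyponormal operator $T$ satisfies
\[
\|Tf\|^2\le\|T^*Tf\|\,\|f\|\le\|T^2f\|\,\|f\|.
\]
So the sequence $\|T^nf\|$ is logarithmically convex, and $\|Tf\|\le\|f\|\limsup_n\|T^nf\|^{1/n}$. For $f\in\M$ we have $\|\phi^nf\|\le\|f\|_\M\|\phi^nk_o\|$, and hence $\|\phi f\|\le\varrho(\phi)\|f\|$. Since $\M$ contains the kernel functions, it is dense in $H_k$. This proves the first claim.

The second claim follows from $|\phi(y)|^n\le\|\phi^nk_o\|\,\|k_y\|$.
\end{proof}

Until the statement of Theorem \ref{thm:two}, we assume \eqref{eq:H} and normalize $k$ at $o$. Let $\Gamma$ be the Shilov boundary of $\M$.

\begin{lemma}\label{lem:inner}
For all $x\ne y$ we have $|\phi_{x,y}|=1$ on $\Gamma$. Consequently, for all $x,y\in X$,
\begin{equation}\label{eq:II}
\frac{|k_y|^2}{k(y,y)}=2\re k_y-1,\qquad\re\left[\frac{k_y\overline{k_x}}{k(x,y)}-k_y-\overline{k_x}+1\right]=0\qquad\text{on }\Gamma.
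\end{equation}
\end{lemma}
\begin{proof}
Since the normalization point is arbitrary, it suffices to treat $\phi_x=\phi_{o,x}$. Let $E$ be the set of points of the maximal ideal space at which $|\phi_x|=1$. It is closed and nonempty, and we must show that it is a boundary for $\M$.

If it is not, there are $g\in\M$ and $0<\delta<1$ with $\|g\|_\M=1$ and $|g|<\delta$ on $E$. By compactness, there is an $\eta\in(0,1]$ such that $|\phi_x|\le1-\eta$ wherever $|g|\ge\delta$. Therefore
\[
\|\phi_x\pm\eta g^n\|_\M\le1+\delta^n\qquad(n\ge1).
\]
Now \eqref{eq:par} gives $\eta^2\|g^nk_x\|^2\le3\delta^n\|k_x\|^2$. Thus $\varrho(g)\le\delta^{1/2}<1$, contrary to \eqref{eq:H}.

It follows that \eqref{eq:I} holds on $\Gamma$ for all pairs, the case $x=y$ being trivial. The pair $(o,y)$ gives the first identity in \eqref{eq:II}. Substituting it, for both $x$ and $y$, into \eqref{eq:I} gives the second.
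\end{proof}

Now fix $x\ne o$, write $\alpha:=\phi_x$ and $a:=a_x$, and define $P$ by \eqref{eq:P}. For $\kappa\in\C$ put
\begin{gather*}
m(\zeta):=\frac{\zeta-a}{1-a\zeta},\qquad B(\zeta):=\zeta m(\zeta),\qquad\ell_\kappa(\zeta):=\kappa\zeta-\overline\kappa\,m(\zeta),\\
F_\kappa(\zeta,w):=w^2+\ell_\kappa(\zeta)w+B(\zeta),\qquad\Delta_\kappa:=\ell_\kappa^2-4B.
\end{gather*}

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item The discriminant $\Delta_\kappa$ has exactly two zeros in $\overline\D$. They are simple, they lie in $\D$, and they determine $\kappa^2$.
\item If $|\zeta|=1$ and $F_\kappa(\zeta,w)=0$, then $\overline w=-w/B(\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $C:=(1+\sqrt{1+|\kappa|^2})^2$ and $\nu:=\overline\kappa^2/C$. Then $|\nu|<1$ and
\[
\Delta_\kappa=-C\,(\zeta-\nu m)(m-\overline\nu\zeta).
\]
By Rouch\'e's theorem, each factor has exactly one zero in $\D$ and none on $\T$. Since $\zeta$ and $m$ have no common zero, we have $|\zeta|<|m|$ at the zero of the first factor and $|m|<|\zeta|$ at the zero of the second. So the two zeros are distinct, and the first determines $\nu=\zeta/m$. Finally, $|\nu|$ determines $C$, and $\kappa^2=C\overline\nu$.

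(2) Write $B(\zeta)=e^2$ with $|e|=1$. Then $m(\zeta)/e=\overline{\zeta/e}$, so $\ell_\kappa(\zeta)/e=2it$ for a real number $t$. Hence $w/e=i(-t\pm\sqrt{t^2+1})$ is purely imaginary, which is the assertion.
\end{proof}

Let $Y:=\{y\in X\mid P(y,y)>0\}$. For $y\in Y$ put
\[
s_y:=\alpha(y),\qquad\omega_y:=P(y,y)^{1/2},\qquad W_y:=P(\cdot,y)/\omega_y\in\M.
\]
Then $W_y(o)=W_y(x)=0$, $W_y(y)=\omega_y$, and
\begin{equation}\label{eq:ky}
k_y=\frac{1+\omega_yW_y}{1-\overline{s_y}\alpha}.
\end{equation}
We also put
\[
u_y(\zeta):=\frac{k(y,y)(1-\overline{s_y}\zeta)-1}{\omega_y},\qquad\kappa_y:=-\frac{u_y(a)}a.
\]

\begin{lemma}\label{lem:quadratic}
Let $y\in Y$.
\begin{enumerate}
\item Suppose that $|\zeta|=1$ and $\overline w=-w/B(\zeta)$, and put $h:=(1+\omega_yw)/(1-\overline{s_y}\zeta)$. Then $|h|^2/k(y,y)=2\re h-1$ if and only if $F_{\kappa_y}(\zeta,w)=0$.
\item We have $\overline{W_y}=-W_y/B(\alpha)$ on $\Gamma$, and $F_{\kappa_y}(\alpha,W_y)=0$ in $\M$.
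\end{enumerate}
\end{lemma}
\begin{proof}
We omit the subscript $y$ from $s,\omega,u,\kappa$ and $W$.

(1) Multiply the equation for $h$ by $k(y,y)|1-\overline s\zeta|^2$ and use $k(y,y)(1-|s|^2)=1+\omega^2$. It becomes
\[
|1+\omega w|^2=1+\omega^2+2\omega k(y,y)\re\big[w(1-s\overline\zeta)\big],
\]
that is, $|w|^2-1=w\overline u+\overline wu$, where $u=u(\zeta)$. As $\overline w=-w/B$, this is equivalent to
\[
w^2+(B\overline u-u)w+B=0.
\]
Write $u=p_0+p_1\zeta$, and note that $p_0$ is real. The identity $a(B-1)=m-\zeta$ gives
\begin{equation}\label{eq:ell}
B\overline u-u=\Big(\frac{p_0}a+\overline{p_1}\Big)m-\Big(\frac{p_0}a+p_1\Big)\zeta=\ell_\kappa\qquad\text{on }\T.
\end{equation}

(2) On $\Gamma$ we have $|\alpha|=1$, so $\overline{k_x}=\alpha/(\alpha-a)$. Also $k(x,y)=(1-a\overline s)^{-1}$. By \eqref{eq:ky},
\[
\frac{k_y\overline{k_x}}{k(x,y)}-k_y-\overline{k_x}+1=\frac{a(1+\omega W)}{\alpha-a}-\frac a{\alpha-a}=\frac{a\omega W}{\alpha-a}.
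\]
This is purely imaginary by \eqref{eq:II}, which means that $\overline W=-W/B(\alpha)$. By (1) and the first identity in \eqref{eq:II}, the multiplier $F_\kappa(\alpha,W)$ vanishes on $\Gamma$. Hence it is zero.
\end{proof}

The next lemma is the central step. It shows that all the quadratic equations just obtained describe a single curve.

\begin{lemma}\label{lem:single}
The set $X$ is infinite. For $y,z\in Y$ there is a sign $\varepsilon=\pm1$ such that $W_z=\varepsilon W_y$ and $\kappa_z=\varepsilon\kappa_y$.
\end{lemma}
\begin{proof}
Suppose that $(\alpha-\zeta)g=0$ with $\zeta\in\C$ and $g\in\M$. If $|\zeta|\ne1$, then $g$ vanishes on $\Gamma$. If $|\zeta|=1$, then $g$ vanishes on $X$. In both cases $g=0$. Thus no nonzero polynomial in $\alpha$ is zero or a zero divisor in $\M$. In particular, $\M$ is infinite-dimensional and $X$ is infinite. Inverting these polynomials embeds $\M$ in a commutative algebra over the field $\C(\alpha)$ of rational functions. By Lemma \ref{lem:curve}, $\Delta_{\kappa_y}$ is not the square of a rational function. Hence $\mathbb F_y:=\C(\alpha)[W_y]$ is a field of degree two over $\C(\alpha)$.

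Take the second identity in \eqref{eq:II} for the pair $(y,z)$. Substitute \eqref{eq:ky}, $\overline\alpha=1/\alpha$, $\overline{W_y}=-W_y/B(\alpha)$ and $\overline{W_z}=-W_z/B(\alpha)$. We obtain a relation
\begin{equation}\label{eq:bilinear}
A_0+A_1W_y+A_2W_z+A_3W_yW_z=0,\qquad A_i\in\C(\alpha).
\end{equation}
It holds on $\Gamma$, and hence in $\M$ after clearing denominators. With $c:=1/k(y,z)$, the last coefficient is given on $\T$ by
\[
A_3(\zeta)=-\frac{\omega_y\omega_z}{B(\zeta)}\cdot\frac{\re\big[c\,(1-s_z\overline\zeta)(1-\overline{s_y}\zeta)\big]}{|1-\overline{s_z}\zeta|^2\,|1-s_y\overline\zeta|^2}.
\]
Suppose that $A_3=0$. The Fourier coefficients of the numerator then give
\[
c\,\overline{s_y}+\overline c\,\overline{s_z}=0,\qquad\re\big[c\,(1+s_z\overline{s_y})\big]=0.
\]
Together these imply $(1-|s_z|^2)\re c=0$. This is impossible, because $|s_z|<1$ and $c=1-a_z\phi_z(y)$ has positive real part. So $A_3\ne0$.

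It follows that $A_2+A_3W_y$ is a nonzero element of the field $\mathbb F_y$, and \eqref{eq:bilinear} shows that $W_z\in\mathbb F_y$. Thus $\mathbb F_z=\mathbb F_y$, so $\Delta_{\kappa_z}/\Delta_{\kappa_y}$ is the square of a rational function. The two discriminants therefore have the same simple zeros in $\D$. By Lemma \ref{lem:curve}, $\kappa_z=\varepsilon\kappa_y$ for some $\varepsilon=\pm1$.

Now $\varepsilon W_z$ is a root of $F_{\kappa_y}(\alpha,\cdot)$ in the field $\mathbb F_y$. So it equals $W_y$ or $-\ell_{\kappa_y}(\alpha)-W_y$. In the second case, evaluation at $o$ gives $0=\ell_{\kappa_y}(0)=a\overline{\kappa_y}$. Then $\kappa_y=\kappa_z=0$ and $\varepsilon W_z=-W_y$, and we replace $\varepsilon$ by $-\varepsilon$.
\end{proof}

We are ready for the classification.

\begin{theorem}\label{thm:two}
For an irreducible RKHS $H_k$ with the two-point property, the following are equivalent:
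\begin{enumerate}
\item Every multiplication operator is subnormal.
\item Every multiplication operator is hyponormal.
\item Condition \eqref{eq:H} holds.
\item $H_k$ is of disk type or of annulus type.
\end{enumerate}
\end{theorem}
\begin{proof}
We already know (4)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), and keep the notation above. If $Y$ is empty, then $P=0$ and $H_k$ is of disk type by Lemma \ref{lem:disk}. So let $y_0\in Y$, and put $W:=W_{y_0}$ and $\kappa:=\kappa_{y_0}$.

\smallskip
\emph{Step 1: embedding $X$ in an annulus.}
For $y\in Y$, Lemma \ref{lem:single} shows that $W(y)=\pm\omega_y$ and $P(\cdot,y)=W(y)W$. For $y\notin Y$ we have $P(\cdot,y)=0$, and hence $W(y)=0$. Thus $W$ is real on $X$, and
\begin{equation}\label{eq:formula}
k(z,y)=\frac{1+W(z)W(y)}{1-\alpha(z)\overline{\alpha(y)}}\qquad(z,y\in X).
\end{equation}
By irreducibility, $(\alpha,W)$ is an injection of $X$ into
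\[
\Sigma:=\{(\zeta,w)\in\D\times\C\mid F_\kappa(\zeta,w)=0\}.
\]
We identify $X$ with its image, and we regard $\alpha$ and $W$ as the coordinate functions on $\overline\Sigma$. The only zeros of $W$ on $\Sigma$ are $o=(0,0)$ and $x=(a,0)$. Hence $Y=X\setminus\{o,x\}$.

By Lemma \ref{lem:curve}, the curve $F_\kappa=0$ is smooth near $\overline\Sigma$, and $\Sigma$ is a two-sheeted cover of $\D$ with two branch points. So $\Sigma$ is connected, has Euler characteristic zero, and has a real analytic boundary. There is therefore a conformal map $j$ of $\Sigma$ onto an annulus $\A=\{r<|\xi|<R\}$ with $0<r<R<\infty$. By reflection, $j$ extends conformally across the boundary. We scale $j$ so that $|j(x)|=1$. Then $r<1<R$.

\smallskip
\emph{Step 2: extending the extremal functions.}
Let $y\in Y$. Formula \eqref{eq:formula} extends $k_y$ holomorphically to a neighborhood of $\overline\Sigma$. On $\partial\Sigma$ we have $F_{\kappa_y}(\alpha,W_y)=0$, by Lemma \ref{lem:single}. Lemmas \ref{lem:curve}(2) and \ref{lem:quadratic}(1) then give $|k_y|^2/k(y,y)=2\re k_y-1$ there. Equivalently,
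\[
|k_y-1|=a_y|k_y|\qquad\text{on }\partial\Sigma.
\]
The set $\{h\in\C\mid|h-1|\le a_y|h|\}$ is a closed disk that omits $0$, and by the maximum principle it contains $k_y(\overline\Sigma)$. Hence $\phi_y=(1-1/k_y)/a_y$ is holomorphic near $\overline\Sigma$ and unimodular on $\partial\Sigma$. The same is clearly true of $\phi_x=\alpha$.

\smallskip
\emph{Step 3: $j(X)$ lies on the unit circle.}
The roots of $F_\kappa(a,\cdot)$ are $0$ and $-a\kappa$. So the divisor of $\alpha-a$ on $\Sigma$ is $x+x'$, where $x':=(a,-a\kappa)$.

Let $y\in Y$, and write $u=u_y=p_0+p_1\zeta$. By \eqref{eq:ky},
\[
k_y-k(y,y)=\frac{\omega_y\,(W_y-u(\alpha))}{1-\overline{s_y}\alpha}.
\]
Hence $\phi_y-a_y$ has the same divisor on $\Sigma$ as $W_y-u(\alpha)$. The product of the values of the latter function on the two sheets over $\zeta$ is $N(\zeta):=F_{\kappa_y}(\zeta,u(\zeta))$. So this divisor projects onto the divisor of $N$ in $\D$, with multiplicities.

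By \eqref{eq:ell}, $N=B(1+|u|^2)$ on $\T$. Thus $N$ has exactly two zeros in $\D$, and
\[
N(\zeta)=m(\zeta)\big[\zeta+u(\zeta)(p_0\zeta+\overline{p_1})\big].
\]
The bracket vanishes at $s_y$, because $u(s_y)=\omega_y$ and $p_0s_y+\overline{p_1}=-s_y/\omega_y$. So the two zeros are $s_y$ and $a$. Over $s_y$, the only point with $W_y=u(s_y)$ is $y$. Over $a$, the only point with $W_y=u(a)=-a\kappa_y$ is $x'$, by Lemma \ref{lem:single}. Therefore the divisor of $\phi_y-a_y$ is $y+x'$.

It follows that
\[
\frac{\phi_y-a_y}{1-a_y\phi_y}\cdot\frac1{m(\alpha)}
\]
is meromorphic on $\overline\Sigma$, is unimodular on $\partial\Sigma$, and has divisor $y-x$. Transfer it to $\A$, and let $n$ be its winding number along $|\xi|=r$. Jensen's formula for the annulus gives
\[
n\log\frac Rr+\log\frac R{|j(y)|}-\log\frac R{|j(x)|}=0.
\]
Both $|j(x)|$ and $|j(y)|$ lie strictly between $r$ and $R$. So $n=0$ and $|j(y)|=|j(x)|=1$.

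It remains to place the point $o$. The function $W\circ j^{-1}$ is real on the infinite set $j(Y)\subset\T$, and hence on all of $\T$. Its zero at $j(x)$ is simple, since $\partial_\zeta F_\kappa(a,0)=B'(a)\ne0$ makes $W$ a local coordinate at $x$. So it changes sign at $j(x)$ and must have another zero on $\T$. This zero can only be $j(o)$.

\smallskip
\emph{Step 4: identifying the kernel.}
Every function $f$ holomorphic near $\overline\Sigma$ can be written as $f_0(\alpha)+f_1(\alpha)W$, with $f_0,f_1$ holomorphic near $\overline\D$. Indeed, if $w,w'$ are the two roots over $\zeta$, take
\[
f_1(\zeta):=\frac{f(\zeta,w)-f(\zeta,w')}{w-w'}.
\]
The singularities at the branch points are removable, because $w-w'$ is a local coordinate there. The function $f-f_1(\alpha)W$ then takes the same value on both sheets and defines $f_0$. Thus $f|_X\in\M$. Since $(\alpha,W)$ maps $\Gamma$ into $\partial\Sigma$, we also have
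\begin{equation}\label{eq:calculus}
\|f|_X\|_\M\le\max_{\overline\Sigma}|f|.
\end{equation}

Let $k'$ be the kernel $K_{r,R}(j(z)\overline{j(y)})$ on $X$, normalized at $o$. Proposition \ref{prop:annulus} applies to it. For $y\ne o$, let $a'_y$ and $\phi'_y$ be the objects that Lemma \ref{lem:extremal} associates with $k'$.

By Proposition \ref{prop:annulus}(2) and \eqref{eq:calculus}, $\phi'_y$ is a contractive multiplier of $H_k$ that vanishes at $o$. Its Pick matrix on $\{o,y\}$ gives $a'_y\le a_y$. By Step 2 and Proposition \ref{prop:annulus}(1), $\phi_y$ is a contractive multiplier of $H_{k'}$, so likewise $a_y\le a'_y$. The uniqueness in Lemma \ref{lem:extremal} now yields $\phi_y=\phi'_y$. Therefore
\[
k_y=(1-a_y\phi_y)^{-1}=(1-a'_y\phi'_y)^{-1}=k'_y,
\]
and $H_k$ is of annulus type.
\end{proof}

Theorem \ref{B} follows from Theorem \ref{thm:two}, Proposition \ref{prop:annulus}, and Pick's theorem for the spaces of disk type.

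\section{Spaces whose multiplier norm is the supremum norm}\label{sec:last}

A set $A\subset\D$ is {\bf dominating} if $\sup_A|f|=\sup_\D|f|$ for all $f\in H^\infty(\D)$. Kojin \cite{Koj24} proved the following corollary for complete Nevanlinna--Pick spaces.

\begin{cor}\label{cor:sup}
Let $H_k$ be an irreducible RKHS with the two-point property. Then $\|\phi\|_\M=\sup_X|\phi|$ for all $\phi\in\M$ if and only if $H_k$ is of disk type with $j(X)$ dominating.
\end{cor}
\begin{proof}
Suppose that the two norms agree. By Lemma \ref{lem:H} and Theorem \ref{thm:two}, $H_k$ is of disk type or of annulus type. In the second case, $j$ has multiplier norm $R>1$ although $|j|=1$ on $X$, which is excluded. For a space of disk type, $\M$ is isometrically $H^\infty(\D)$. So the two norms agree exactly when $j(X)$ is dominating.
\end{proof}

For a reduced complex space $X$, let $d_X(x,y)$ be the supremum of the pseudohyperbolic distance between $f(x)$ and $f(y)$ over all holomorphic $f:X\to\D$. Kojin showed that $d_k=d_X$ if $H_k$ has the two-point property and $\M=H^\infty(X)$ isometrically. This equality of distances already determines $X$.

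\begin{cor}
Let $H_k$ be an irreducible RKHS of holomorphic functions on a reduced complex space $X$, with $\M=H^\infty(X)$ isometrically. If $d_k=d_X$, then $H_k$ is of disk type, and $X$ is biholomorphic to $\D\setminus E$ for a relatively closed set $E$ of analytic capacity zero.
\end{cor}
\begin{proof}
By Montel's theorem, for $x\ne y$ there is an $f$ in the closed unit ball of $H^\infty(X)$ with $f(x)=0$ and $f(y)=d_X(x,y)$. So $H_k$ has the two-point property by Remark \ref{rem:two}, and it is of disk type by Corollary \ref{cor:sup}. After normalization, it is therefore an irreducible complete Nevanlinna--Pick space of holomorphic functions with $\M=H^\infty(X)$ isometrically. By \cite[Theorem 1.1]{Koj24}, a reduced complex space that carries such a space has the stated form.
\end{proof}

\begin{remark}
\upshape Theorem \ref{thm:three} assumes only that $\M$ is a uniform algebra, whereas Theorem \ref{thm:two} uses the formally stronger condition \eqref{eq:H}. We do not know whether an irreducible space with only the two-point property can have a uniform multiplier algebra without satisfying \eqref{eq:H}.
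\end{remark}

\end{document}
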